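\documentclass[notitlepage]{scrartcl}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}

\title{The Isoperimetric Threshold for a Giant Component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $d$-regular $n$-vertex graph with isoperimetric constant at least $C$, where $d=\omega(1)$ and $n=\omega(d)$, and let $p=\frac{1+\epsilon}{d}$. Diskin, Erde, Kang, and Krivelevich proved that if $C$ is at least of order $\epsilon^{-40}$, then the largest component of $G_p$ typically has $y(\epsilon)n\pm 10C^{-1/20}n$ vertices, where $y(\epsilon)$ is the survival probability of a Po$(1+\epsilon)$ branching process.

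We show that the threshold value of $C$ for a giant component is $\frac{1+O(\epsilon)}{2\epsilon^2}$. Above it the giant is unique, and in the worst case it has about $y(\epsilon)\,y(\mu-1)\,n$ vertices, where $\mu=(2+O(\epsilon))\epsilon^2C$. For every fixed $\epsilon>0$ we also find the asymptotically optimal error term as $C\to\infty$, which is exponentially small in $C$. Finally, among graphs whose isoperimetric constant is bounded away from zero, we characterise those in which the giant has asymptotic order $y(\epsilon)n$.
\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}
For a graph $G$ and $p\in[0,1]$, the random subgraph $G_p$ contains each edge of $G$ independently with probability $p$. We write $L_1$ and $L_2$ for its largest and second-largest components. For $\epsilon>0$, let $y=y(\epsilon)$ be the root in $(0,1)$ of
\begin{equation}\label{e:y}
1-y=\exp\{-(1+\epsilon)y\},
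\end{equation}
and put $y(x)=0$ for $x\le0$. Thus $y(\epsilon)$ is the survival probability of a Galton--Watson tree with offspring distribution Po$(1+\epsilon)$, and $y(\epsilon)=2\epsilon+O(\epsilon^2)$.

Erd\H{o}s and R\'enyi \cite{ER60} proved that if $G=K_{d+1}$ and $p=\frac{1+\epsilon}{d}$, then \whp\footnote{With high probability, that is, with probability $1-o(1)$ as $d\to\infty$.} $L_1$ contains a $y+o(1)$ fraction of the vertices, while $|L_2|=O(\log d)$. The same fraction appears for the hypercube \cite{AKS82,BKL92} and for pseudo-random graphs \cite{FKM04}. The corresponding problem for high-girth expanders of constant degree was treated in \cite{ABS04,KLS20}. Every graph of average degree $d$ typically yields a component of order $\Omega(d)$ at this probability \cite{CMW26}, but a component of linear order requires some form of expansion.

Let $\partial(S)$ be the number of edges of $G$ with exactly one end in $S$. For an $n$-vertex graph $G$, put
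\[
i_{[k]}(G)=\min_{1\le|S|\le k}\frac{\partial(S)}{|S|},\qquad i(G)=i_{[n/2]}(G).
\]
Diskin, Erde, Kang, and Krivelevich asked which expansion properties of a regular graph force a component of order about $yn$ \cite[Question 1.2]{DEKK}. They showed that a large constant lower bound on the \emph{isoperimetric constant} $i(G)$ comes close.

\begin{thm}[\cite{DEKK}]\label{th:DEKK}
Let $\epsilon>0$ be a small constant, let $d=\omega(1)$, and let $p=\frac{1+\epsilon}{d}$. There is $C_0=O(\epsilon^{-40})$ such that if $G$ is a $d$-regular $n$-vertex graph with $i(G)\ge C\ge C_0$, then with probability at least $1-o(1)-\exp\{-\sqrt{C}n/d\}$,
\[
\big||L_1|-yn\big|\le\frac{10n}{C^{1/20}}\qquad\text{and}\qquad |L_2|\le(1+o(1))\frac{10n}{C^{1/20}}.
\]
\end{thm}

They also constructed graphs with $i(G)\ge\frac{1}{40(1+\epsilon)}$ and no giant component, and asked for the correct quantitative requirement on $i(G)$ \cite[Question 6.1]{DEKK}. Thus the threshold for a giant was known to lie between a constant and $O(\epsilon^{-40})$.

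Later work weakens the global assumption in exchange for a strong local one. Diskin and Krivelevich \cite{DK} obtained $|L_1|=(1+o(1))yn$ and $|L_2|=O(\log n)$ when $i(G)$ is bounded away from zero and sets of order $O(d\log n)$ expand almost perfectly, with further conditions when $d$ is small. Diskin, Kang, Krivelevich, and Markbreit \cite[Theorem 1]{DKKM} showed that if $i(G)\ge i_0$, $i_{[Md]}(G)\ge(1-\frac{\epsilon}{4})d$, and $Mi_0$ is large in terms of $\epsilon$, then the estimates of Theorem \ref{th:DEKK} hold \whp\ with $C=Mi_0$.

\subsection{Main results}
Throughout the paper, $G$ is a $d$-regular graph on $n$ vertices, with $d=\omega(1)$ and $n=\omega(d)$. The last assumption is needed for statements that hold \whp: two near-cliques joined by $Cd$ edges stay apart in $G_p$ with probability bounded away from zero.

Our first result bounds the order of the giant by a product of two survival probabilities.

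\begin{theorem}\label{th:main}
For every $\epsilon>0$ there is $\gamma=\gamma(\epsilon)>0$, with $\gamma=2\epsilon^2+O(\epsilon^3)$ as $\epsilon\to0$, such that the following holds for every constant $C>1/\gamma$. If $i(G)\ge C-o(1)$ and $p=\frac{1+\epsilon}{d}$, then \whp
\[
\big(y(\gamma C-1)-o(1)\big)\,yn\le|L_1|\le(1+o(1))\,yn\qquad\text{and}\qquad|L_2|=o(n).
\]
\end{theorem}

For large $C$ we can be more precise, whatever the value of $\epsilon$. Put
\[
q=q(\epsilon)=1-\big(1-\sqrt{1-y}\big)^2 .
\]

\begin{theorem}\label{th:error}
For every $\epsilon>0$ there are $c,C_1>0$ such that the following holds for every constant $C\ge C_1$. If $i(G)\ge C-o(1)$ and $p=\frac{1+\epsilon}{d}$, then \whp
\[
|L_1|\ge\Big(1-\big(1+e^{-cC}\big)q^{2C}\Big)yn .
\]
\end{theorem}

A single family of graphs shows that both results are tight.

\begin{theorem}\label{th:construction}
Let $\epsilon,C>0$ be constants and let $p=\frac{1+\epsilon}{d}$.
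\begin{enumerate}[(a)]
\item If $\epsilon$ is small enough, then there are $d$-regular graphs with $d\to\infty$, $n=\Theta(d^2)$ and $i(G)\ge C$ for which $\EE|L_1|\le\big(y(\gamma'C-1)+o(1)\big)yn$. Here $\gamma'=\gamma'(\epsilon)=2\epsilon^2+O(\epsilon^3)$.
\item If $2C$ is an integer, then there are $d$-regular graphs with $d\to\infty$, $n=\Theta(d^2)$ and $i(G)\ge C-o(1)$ for which $\EE|L_1|\le\big(1-q^{2C}+o(1)\big)yn$.
\end{enumerate}
\end{theorem}

In particular, the infimum of the constants $C$ for which $i(G)\ge C$ forces a linear sized component \whp\ is
\[
C^*(\epsilon)=\frac{1}{2\epsilon^2}+O\Big(\frac1\epsilon\Big).
\]
Moreover, for fixed $\epsilon$, the optimal replacement for the error term $10C^{-1/20}n$ is asymptotic to $q^{2C}yn$ as $C\to\infty$ through the half-integers. No constant $C$ gives $|L_1|=(1+o(1))yn$ for all $G$; this last fact can also be read off from the second construction in \cite{DEKK}. The bound $|L_2|=o(n)$ is best possible in terms of $n$ alone, by \cite[Theorem 3]{DEKK}.

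Here is the heuristic behind the constants. Suppose that $G$ consists mostly of near-cliques of order about $d$, each of which acquires its own giant component. An edge between two near-cliques joins their giants with probability about $py^2$, so $d$ such edges create about $4\epsilon^2$ connections. A \emph{vertex} with $d/2$ neighbours in each of two near-cliques contributes $d/2$ edges to the cut between them, but joins their giants with probability only $1-q\approx\epsilon^2$. Per boundary edge, this is half as efficient. The main content of our proof is that no other way of attaching the pieces is substantially less efficient.

Our last result assumes only that $i(G)$ is bounded away from zero. Call a set $S$ \emph{$K$-tight} if $|S|\le Kd$ and $\partial(S)\le Kd$.

\begin{theorem}\label{th:local}
Let $\epsilon,i_0>0$ be constants, let $p=\frac{1+\epsilon}{d}$, and suppose that $i(G)\ge i_0$.
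\begin{enumerate}[(a)]
\item Let $M\ge1$ be a constant with $i_{[Md]}(G)=\omega(1)$, and put $C=Mi_0$. Then the conclusion of Theorem \ref{th:main} holds if $C>1/\gamma$, and that of Theorem \ref{th:error} holds if $C\ge C_1$.
\item We have $|L_1|=(1+o(1))yn$ \whp\ if and only if, for every constant $K$, every family of pairwise disjoint $K$-tight sets of order at least $d/2$ has $o(n/d)$ members. In this case $|L_2|=o(n)$ \whp.
\end{enumerate}
\end{theorem}

For constant $M$ and $i_0$, part (a) improves both the hypothesis and the conclusion of \cite[Theorem 1]{DKKM}. Part (b) answers \cite[Question 1.2]{DEKK} for graphs with $i(G)$ bounded away from zero.

The paper is organised as follows. Section \ref{s:prel} collects notation and basic estimates, and sets up the sprinkling. Section \ref{s:local} is the core of the argument: there we estimate how many vertices lie in components of order much larger than $d$. In Section \ref{s:giant} we merge these components and prove Theorems \ref{th:main}, \ref{th:error}, and \ref{th:local}. Section \ref{s:tight} contains the construction, and Section \ref{s:disc} lists what remains open.

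\section{Preliminaries}\label{s:prel}
Write $V=V(G)$, and let $d(v,S)$ be the number of neighbours of $v$ in $S$. For a constant $\lambda>1$, put $G(\lambda)=G_{\lambda/d}$ and $y_\lambda=y(\lambda-1)$. We couple the graphs $G(\lambda)$ monotonically, using independent uniform labels on the edges. Let $Y_k(\lambda)$ be the set of vertices in components of $G(\lambda)$ of order greater than $kd$. In a percolated graph, $\cC(A)$ is the union of the components meeting $A$. We assume that $d$ is large, and omit inessential rounding.

We use Chernoff's bound, Harris's inequality and Menger's theorem freely, as well as the following form of Janson's inequality \cite[Theorem 2.14]{JLR}.

\begin{lemma}\label{l:janson}
Consider a random subset of a finite set, with elements chosen independently. For each $A$ in a family of subsets, let $I_A$ indicate that all of $A$ is chosen. Put $\mu=\sum_A\EE I_A$ and $\bar\Delta=\sum_{A\cap A'\ne\varnothing}\EE[I_AI_{A'}]$. Then $\PP[\sum_A I_A=0]\le\exp\{-\mu^2/(2\bar\Delta)\}$.
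\end{lemma}

The next lemma combines a variance bound with Russo's formula, in the spirit of \cite{BBLR}.

\begin{lemma}\label{l:var}
Let $Z\subseteq V$ and $m>0$, and let $X$ count the vertices of $Z$ in components of $G_p$ of order greater than $m$. Then $\operatorname{Var}X\le 2mp\,\frac{\mathrm d}{\mathrm dp}\EE X$ and $\operatorname{Var}X\le2m^2pdn$.
\end{lemma}
\begin{proof}
Let $\Delta_e\in[0,2m]$ be the change in $X$ when the edge $e$ is switched from closed to open. The Efron--Stein inequality gives $\operatorname{Var}X\le p\sum_e\EE\Delta_e^2$, and Russo's formula gives $\frac{\mathrm d}{\mathrm dp}\EE X=\sum_e\EE\Delta_e$.
\end{proof}

\subsection{Breadth First Search estimates}
We need two standard comparisons of Breadth First Search (BFS) with a branching process. First, in $G(\lambda)$, for constant $T$,
\begin{equation}\label{e:upper}
\PP[|\cC(v)|>T]\le y_\lambda+o_T(1)+o(1),
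\end{equation}
where $o_T(1)\to0$ as $T\to\infty$. With Lemma \ref{l:var}, this shows that \whp\ every component of $G(\lambda)$ has at most $(y_\lambda+o(1))n$ vertices. Second, when a graph of minimum degree $(1-o(1))d$ is percolated with probability $\lambda/d$, the BFS from a given vertex finds $\sqrt d$ vertices with probability at least $y_\lambda-o(1)$.

Part (b) of the next lemma is a version of \cite[Lemma 4.5]{DEKK}. The short proof follows \cite[Section 3.1]{DK}.

\begin{lemma}\label{l:bfs}
For every $\lambda>1$ there are constants $c,\kappa>0$ and $0<\delta\le\kappa/2$ such that the following hold.
\begin{enumerate}[(a)]
\item Let $G'\subseteq G$ have minimum degree at least $(1-\kappa)d$, let $A\subseteq V(G')$, and let $1\le j\le\kappa d$. Then $\PP[|\cC(A)|=j]\le e^{-cj}$ in $G'_{\lambda/d}$.
\item \textbf{Whp} all but $n/d^2$ vertices of $G$ have at least $\delta d$ neighbours in components of $G(\lambda)$ of order at least $\delta d$.
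\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\kappa$ with $(1-2\kappa)\lambda>1$. If $|\cC(A)|=j$, then the BFS from $A$ queries the at least $(1-2\kappa)dj$ edges leaving $\cC(A)$, and receives fewer than $j$ positive answers in total. So (a) follows from Chernoff's bound.

For (b), put $\alpha=\min\{c,1\}\kappa/4$. Fix a vertex $u$ and a set $A_0$ of $\alpha d$ of its neighbours. Let $A$ consist of the vertices of $A_0$ in components of order less than $\delta d$. If $u$ violates the condition in (b), then $|A_0\setminus A|<\delta d$. Moreover, either $|\cC(A)|\le\kappa d$ or, adding the vertices of $A$ one at a time, we find $A'\subseteq A_0$ with $\kappa d/2\le|\cC(A')|\le\kappa d$. By (a), the probability of this is at most
\[
\sum_{i\le\delta d}\binom{\alpha d}{i}\,d\,e^{-c(\alpha-\delta)d}+2^{\alpha d}\,d\,e^{-c\kappa d/2},
\]
which is $e^{-\Omega(d)}$ for small $\delta$. Now apply Markov's inequality.
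\end{proof}

We call the components of $G(\lambda)$ of order at least $\delta d$ its \emph{seeds}. There are at most $n/(\delta d)$ seeds. By part (a), each vertex lies in a seed with probability at least $y_\lambda-o(1)$.

\subsection{Sprinkling}\label{s:sprinkle}
As in \cite{AKS82,DEKK}, we join seeds by sprinkling paths of length at most three. Fix $1<\lambda<\lambda'$ and condition on $G(\lambda)$, assuming the conclusion of Lemma \ref{l:bfs}(b). A vertex is \emph{anchored} if it lies in a seed or has at least $\delta d$ neighbours in seeds. At most $n/d$ edges meet an unanchored vertex.

Put $\xi=(\lambda'-\lambda)/2$. We may assume that $G(\lambda')$ contains two independent copies of $G_{\xi/d}$, both independent of $G(\lambda)$. We use the first copy to assign a seed $\sigma(u)$ to every vertex $u$.
\begin{itemize}
\item If $u$ lies in a seed, then $\sigma(u)$ is this seed.
\item If $u$ is unanchored, then $\sigma(u)$ is arbitrary.
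\item Otherwise, fix $\delta d$ edges from $u$ to seeds, and call $u$ \emph{attached} if one of them lies in the first copy. If $u$ is attached, choose one of the edges in the first copy uniformly at random; if not, choose uniformly among all $\delta d$ edges. Let $\sigma(u)$ be the seed at the other end of the chosen edge.
\end{itemize}
By symmetry, the chosen edge is independent of whether $u$ is attached. So, given $\sigma$, the vertices of the third kind are attached independently, each with probability at least $1-e^{-\xi\delta}$.

In a \emph{round of strength $t$}, each anchored vertex is switched on with probability $t$ and each edge with probability $t/d$, all independently. An edge is a \emph{link} of the round if it is switched on together with both of its ends. Put $\tau=\min\{\xi,1-e^{-\xi\delta}\}$. Given $\sigma$, independent rounds of total strength at most $\tau$ can be coupled with the attachments and the second copy so that \emph{for every link $uw$, the seeds $\sigma(u)$ and $\sigma(w)$ are connected in $G(\lambda')$.}

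Let $F$ be a set of edges between anchored vertices, and consider a round of strength $t$. In Lemma \ref{l:janson} we have $\mu=t^3|F|/d$ and $\bar\Delta\le(1+2t^2)\mu\le3\mu$. Hence
\begin{equation}\label{e:link}
\PP[F\text{ contains no link}]\le\exp\{-t^3|F|/(6d)\}.
\end{equation}

Now run one round of strength $\tau/2$, and join $\sigma(u)$ to $\sigma(w)$ for each link $uw$. For each component $\mathcal X$ of the resulting graph on the seeds, call $\sigma^{-1}(\mathcal X)$ a \emph{cell}. The cells partition $V$. Each cell contains a seed, each seed lies inside a cell, and all seeds in one cell are connected in $G(\lambda')$. The following lemma is an analogue of the sampling lemma of Karger, Klein, and Tarjan \cite{KKT}.

\begin{lemma}\label{l:cells}
There is $\Lambda=\Lambda(\lambda,\lambda')$ such that \whp\ at most $\Lambda n$ edges of $G$ join distinct cells.
\end{lemma}
\begin{proof}
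Put $m=48n/(\tau^3\delta)$. There are at most $2^{n/(\delta d)}$ sets $U=\sigma^{-1}(\mathcal X)$ with $\mathcal X$ a set of seeds. If $\partial(U)\ge2m$, then at least $m$ edges leaving $U$ have anchored ends, and by \eqref{e:link} none of them is a link with probability at most $e^{-n/(\delta d)}$. No link leaves a union of cells, so \whp\ every union of cells has boundary less than $2m$. A uniformly random union of cells cuts each edge between distinct cells with probability $1/2$. Hence there are at most $4m$ such edges.
\end{proof}

\section{Components of order much larger than \texorpdfstring{$d$}{d}}\label{s:local}
We say that $G$ is \emph{$(\lambda,\rho)$-dense} if for every constant $k$, uniformly over $Z\subseteq V$,
\[
\EE|Z\cap Y_k(\lambda)|\ge\rho|Z|-o(n).
\]
To treat Theorems \ref{th:main}, \ref{th:error}, and \ref{th:local}(a) together, we assume that, for constants $i_0>0$ and $M\ge1$,
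\begin{equation}\label{e:E}
C=Mi_0,\qquad i(G)\ge i_0-o(1),\qquad\text{and either }M=1\text{ or }i_{[Md]}(G)=\omega(1).
\end{equation}
Given $\lambda>1$, write
\[
y=y_\lambda,\qquad s=1-y=e^{-\lambda y},\qquad r=\sqrt s,\qquad q=r(2-r).
\]
A pair $(a,b)$ with $a>1$ and $0<b<1$ is \emph{admissible} for $(\lambda,C)$ if
\begin{equation}\label{e:adm}
ar+a^2(1-r)\sqrt{s+yb}<1\qquad\text{and}\qquad ba^{2C}>1 .
\end{equation}
For such a pair, put $Q=\min\{a^{-2C},\,q^{2C}+b^{-1}a^{-4C}\}$.

\begin{thm}\label{th:dense}
Assume \eqref{e:E}, and let $(a,b)$ be admissible for $(\lambda,C)$. Then $G$ is $(\lambda'',y(1-Q))$-dense for every $\lambda''>\lambda$.
\end{thm}

Let us outline the proof. A seed that fails to grow under sprinkling is typically trapped in a tight set. Up to a few vertices, tight sets are unions of certain disjoint deterministic sets, which we call blobs. After contracting the blobs, we can compare the percolation on $G$ with an independent percolation on a multigraph. We then explore this multigraph, and use a supermartingale to show that the exploration is unlikely to be trapped.

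\begin{lemma}\label{l:trap}
Let $1<\lambda'<\lambda''$ and $k,\zeta>0$ be constants, and form the cells for the pair $(\lambda',\lambda'')$. There is a constant $K$ such that \whp\ all but $\zeta n$ of the vertices that lie in seeds of $G(\lambda')$ but not in $Y_k(\lambda'')$ belong to $K$-tight cells.
\end{lemma}
\begin{proof}
The cell of such a vertex contains at most $kd$ vertices of seeds, since these are all connected in $G(\lambda'')$. By Lemma \ref{l:cells}, \whp\ at most $(1+2\Lambda)n/(Kd)$ cells are not $K$-tight. Take $K\ge(1+2\Lambda)k/\zeta$.
\end{proof}

From now until the end of the section $K$ is a fixed integer, `tight' means $K$-tight, and implicit constants may depend on $K$.

\begin{lemma}\label{l:blobs}
Assume \eqref{e:E}. There is a family of pairwise disjoint subsets of $V$, called \emph{blobs}, with the following properties.
\begin{enumerate}[(a)]
\item Every blob $B$ satisfies $(M-o(1))d\le|B|\le Kd$ and $\partial(B)=O(d^{1.1})$.
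\item For every blob $B$, we have $\max_{x\in B}d(x,V\setminus B)=O(d^{0.9})$ and $\sum_{x\in B}d(x,V\setminus B)^2=O(d^{1.9})$.
\item Every tight set differs in $O(d^{0.1})$ vertices from a union of at most $2K$ blobs.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|U|<d/2$, then $\partial(U)\ge|U|d/2$. So
\begin{equation}\label{e:gap}
|U|<d/2\text{ and }\partial(U)=O(d)\quad\text{imply}\quad|U|=O(1).
\end{equation}
Say that $T$ \emph{splits} $A$ if $A\cap T$ and $A\setminus T$ both have at least $d/2$ vertices. Call $A$ an \emph{atom} if $|A|\ge d/2$, no tight set splits $A$, and $A$ is the intersection of a tight set with at most $2K$ further sets, each of which is tight or has a tight complement. Every atom has boundary $O(d)$. A tight set of order at least $d/2$ can be partitioned into at most $2K$ atoms, by splitting its parts for as long as possible.

By \eqref{e:gap}, a tight set contains either $O(1)$ or all but $O(1)$ vertices of any given atom. Hence any two atoms satisfy $|A\cap A'|=O(1)$ or $|A\triangle A'|=O(1)$. Take a maximal family of atoms with pairwise intersections smaller than $d/4$. Every atom then differs in $O(1)$ vertices from a member of this family. For each member $A$, form the blob
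\[
B=\{x\in A: d(x,V\setminus A)\le d^{0.9}\}.
\]
The blobs are disjoint, since a vertex in two of them would have more than $d/4$ neighbours in the intersection of their atoms. Also $|A\setminus B|=O(d^{0.1})$, which gives (c) and $\partial(B)=O(d^{1.1})$. For $x\in B$ we have $d(x,V\setminus B)\le d(x,V\setminus A)+O(d^{0.1})$. This gives (b), because $\sum_{x\in B}d(x,V\setminus A)^2\le d^{0.9}\partial(A)$. Finally, (b) implies $|B|\ge(1-o(1))d$, and if $i_{[Md]}(G)=\omega(1)$, then $|A|>Md$.
\end{proof}

Call a vertex \emph{ordinary} if it lies in no blob. Let $\Gamma$ be the multigraph obtained from $G$ by contracting each blob to a point and deleting loops. Let $H$ be the random subgraph of $\Gamma$ in which the edges are open independently, an edge with $j\in\{0,1,2\}$ ends at blobs having probability $1-\exp\{-\lambda y^j/d\}$. A component of a subgraph of $\Gamma$ is \emph{small} if it has at most $2K$ blobs and at most $d^{0.2}$ ordinary vertices.

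The next lemma is the key step. Benjamini and Schramm \cite{BS96} bounded the critical probability of a graph by comparing the open and closed edges seen in an exploration. We do the same, but we must also account for ordinary vertices with many neighbours in blobs, whose contribution to a cut depends on blobs that have not been found yet.

\begin{lemma}\label{l:explore}
Under the assumptions of Theorem \ref{th:dense}, uniformly over blobs $B$, the component of $B$ in $H$ is small with probability at most $Q+o(1)$.
\end{lemma}
\begin{proof}
\emph{Parameters.} Define $\beta$ by $s^\beta=a^2(s+yb)$. Clearly $\beta<1$. By \eqref{e:adm},
\begin{equation}\label{e:a}
r+(1-r)r^\beta\le 1/a,
\end{equation}
so $\beta>0$. Strict convexity gives $s^\beta<1-y\beta$, so we can fix $\nu>0$ with
\begin{equation}\label{e:nu}
a^{2\nu}s^{\beta(1-\nu)}<1-y\beta .
\end{equation}
Since $1-y(1-b)=s+yb<s^\beta$, we have $\beta<1-b$. By \eqref{e:a} and the AM--GM inequality, $1/a\ge r^{\beta(1-r)}$. As $1-r<y$, it follows that
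\begin{equation}\label{e:direct}
2\log a\le\beta(1-r)\lambda y<(1-b)\lambda y^2 .
\end{equation}

\emph{The exploration.} We maintain a set $\cS$ of blobs, a set of \emph{active} ordinary vertices, and a list $\cP$ of ordered pairs of adjacent ordinary vertices. Initially $\cS=\{B\}$ and the other two are empty. For an ordinary vertex $u$, let $f_u$ and $f'_u$ be the current fractions of its neighbours that lie in blobs of $\cS$ and in other blobs, respectively.

To \emph{activate} $u$, we declare it active and query all its edges to blobs outside $\cS$, adding to $\cS$ each blob reached by an open edge. We also put $(u,w)$ into $\cP$ for each ordinary neighbour $w$ of $u$. We perform the following steps, according to any fixed rule, until none is possible.
\begin{enumerate}[(S1)]
\item Take $(u,w)\in\cP$ with $w$ inactive and $f_w\le\nu$. Remove the pair from $\cP$ and query $uw$. If it is open, activate $w$.
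\item Take an inactive ordinary vertex $u$ with unqueried edges to blobs of $\cS$. Query all of these. If one is open, activate $u$.
\item Take an unqueried edge between a blob in $\cS$ and a blob outside $\cS$. Query it, and if it is open, add the latter blob to $\cS$.
\end{enumerate}
No edge is queried twice. The blobs of $\cS$ and the active vertices all lie in the component of $B$.

\emph{The potential.} Let $g(x)=\min\{x,1-x\}$. If $u$ is inactive, let $\phi_u d$ be the number of its edges queried in steps (S2), and put $h_u=g(\phi_u)$. If $u$ is active, put $h_u=g(f_u)+f'_u$, with both terms frozen at their values just before $u$ was activated. With $t$ the number of steps (S3) so far, define
\[
h=\frac td+\sum_uh_u,\qquad \Phi=b^{|\cS|-1}\,s^{\beta|\cP|/d}\,a^{2h}.
\]
Initially $\Phi=1$. We claim that $\Phi$ is a supermartingale.

Consider the activation of $u$, and write $f,f',\phi$ for $f_u,f'_u,\phi_u$. If $J$ blobs are added, then $\PP[J=0]=s^{f'}$. By concavity of $x\mapsto x^{f'}$,
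\[
\EE b^J\le b+(1-b)s^{f'}\le(s+yb)^{f'}=a^{-2f'}s^{\beta f'}.
\]
The list gains $(1-f-f')d$ pairs. So activation multiplies $\Phi$ by a factor with expectation at most
\begin{equation}\label{e:act}
a^{2(g(f)-g(\phi))}s^{\beta(1-f)}.
\end{equation}

In step (S1) we have $f_w\le\nu$, so the expected factor is at most
\[
e^{\lambda y\beta/d}\Big(1-\big(1-e^{-\lambda/d}\big)\big(1-a^{2\nu}s^{\beta(1-\nu)}\big)\Big).
\]
This is at most $1$ for large $d$, by \eqref{e:nu}. In step (S3) the expected factor is
\[
a^{2/d}\Big(1-(1-b)\big(1-e^{-\lambda y^2/d}\big)\Big),
\]
which is at most $1$ for large $d$, by \eqref{e:direct}.

For step (S2), put $\Psi(x,z)=1-(1-s^x)(1-s^{\beta z})$. We query $(f-\phi)d$ edges, so by \eqref{e:act} the expected factor is at most
\[
a^{2(g(f)-g(\phi))}\,\Psi(f-\phi,1-f).
\]
We may assume that $g(f)>g(\phi)$, which forces $\phi<1/2$. The function $\Psi$ is decreasing in each variable and equals $1$ when either variable vanishes. It is also log-convex in each variable, being a constant plus an exponential with non-negative coefficients. Hence, by \eqref{e:a},
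\[
\Psi(x,z)\le\Psi(\tfrac12,\tfrac12)^{4xz}\le a^{-4xz}\qquad\text{for }0\le x,z\le\tfrac12 .
\]
Take $x=\min\{f,\frac12\}-\phi$ and $z=\min\{1-f,\frac12\}$, so that $\Psi(f-\phi,1-f)\le\Psi(x,z)$. If $f\le\frac12$, then $4xz=2(f-\phi)$. If $f>\frac12$, then $4xz=2(1-2\phi)(1-f)\ge2(1-f-\phi)$. In both cases $4xz\ge2(g(f)-g(\phi))$. This proves the claim.

\emph{The final state.} Suppose that the component of $B$ is small, and let $j=|\cS|\le2K$ at the end. From now on $f_u$ denotes the final value. By Lemma \ref{l:blobs}(a), only $O(d^{0.1})$ ordinary vertices have $f_u>\min\{\nu,\frac12\}$. Every pair left in $\cP$ starts at an active vertex and ends at an active vertex or at one of these vertices. So $|\cP|=O(d^{0.4})$.

Every ordinary vertex satisfies $h_u\ge g(f_u)$. For inactive $u$ this holds because $\phi_u=f_u$. For active $u$ it holds because $g$ is $1$-Lipschitz and, since the activation, $f_u$ has grown by at most the frozen value of $f'_u$. Also, every edge between $\cS$ and the other blobs has been counted in $t$.

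Let $U\subseteq V$ be the union of the blobs in $\cS$ together with the ordinary vertices having $f_u>\frac12$. Then $|U|=O(d)$, so $|U|\le n/2$. By \eqref{e:E} and Lemma \ref{l:blobs}(a),
\begin{equation}\label{e:cut}
dh\ge t+d\sum_ug(f_u)\ge\partial(U)\ge(C-o(1))jd .
\end{equation}
Thus $\Phi\ge(1-o(1))b^{j-1}a^{2Cj}$ at the end. Let $P_j$ be the probability that the component is small and the exploration ends with $j$ blobs. Then
\[
\sum_{j=1}^{2K}P_j\,b^{j-1}a^{2Cj}\le1+o(1).
\]
Since $ba^{2C}>1$, we obtain $\sum_{j\ge1}P_j\le a^{-2C}+o(1)$ and $\sum_{j\ge2}P_j\le b^{-1}a^{-4C}+o(1)$.

\emph{The term $P_1$.} Fix any $\beta_0\in(0,1)$ and put $a_0=(r+(1-r)r^{\beta_0})^{-1}$. Choose $\nu$ above so small that \eqref{e:nu} also holds for $(a_0,\beta_0)$. Define $h_0$ like $h$, but without the terms $f'_u$, and put
\[
\Phi_0=\mathbf 1_{\{|\cS|=1\}}\,s^{\beta_0|\cP|/d}\,a_0^{2h_0}.
\]
The bound \eqref{e:act} holds for $\Phi_0$, because $\PP[J=0]=s^{f'}\le s^{\beta_0f'}$. Also \eqref{e:a} and \eqref{e:direct} hold for $(a_0,\beta_0)$ with $b=0$. So the same three computations show that $\Phi_0$ is a supermartingale. If $\cS$ never changes, then neither do the values $f_u$, and \eqref{e:cut} holds with $h_0$ in place of $h$. Hence $P_1\le a_0^{-2C}+o(1)$. Since $1/a_0\to q$ as $\beta_0\to1$, the lemma follows.
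\end{proof}

We now compare $H$ with percolation on $G$. Fix $\lambda'>\lambda$ and let $\delta=\delta(\lambda')$ be as in Lemma \ref{l:bfs}. For a blob $B$, let $X_B$ be the union of the components of $G(\lambda')[B]$ of order at least $\delta d$. Let $F$ be the set of edges of $G(\lambda')$ that do not lie inside a blob. Let $H^*\subseteq\Gamma$ consist of those edges of $F$ for which every end lying in a blob $B$ belongs to $X_B$.

\begin{lemma}\label{l:couple}
There is a coupling of $H$ and $G(\lambda')$ with $\EE|E(H)\setminus E(H^*)|=o(n/d)$.
\end{lemma}
\begin{proof}
Expose $F$. For a blob $B$, list the ends in $B$ of the edges of $F$, with multiplicity. The length $N_B$ of this list is binomial with mean $O(d^{0.1})$. Call an entry $x$ \emph{bad} if one of the following holds:
\begin{itemize}
\item $N_B>d^{0.2}$;
\item $x$ occurs more than once in the list;
\item the component of $x$ in $G(\lambda')[B]$ has order in $[\sqrt d,\delta d)$.
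\end{itemize}
The expected number of entries of the first kind is at most $d^{-0.4}\EE N_B^3=O(d^{-0.1})$. For the second kind it is at most $\sum_{x\in B}(\lambda'd(x,V\setminus B)/d)^2=O(d^{-0.1})$. For the third kind it is $o(1)$, by Lemma \ref{l:bfs}(a). There are at most $2n/d$ blobs, so the expected total number of bad entries is $o(n/d)$.

If $N_B\le d^{0.2}$, run a BFS in $G(\lambda')[B]$ from each unrepeated entry in turn. Each search avoids the other listed vertices and all vertices found earlier, and stops successfully once it has found $\sqrt d$ vertices. The searches use distinct edges, and only $O(d^{0.7})$ vertices are ever excluded. So each search succeeds with conditional probability at least $y_{\lambda'}-o(1)\ge y$.

We can therefore mark all entries independently with probability $y$, given $F$, in such a way that a marked entry from which we searched had a successful search. A marked entry that is not bad then lies in $X_B$. Keep the edges of $F$ all of whose ends in blobs are marked. This is an independent percolation on $\Gamma$ with probabilities $\lambda'y^j/d$, so it contains a copy of $H$. Every edge of $H$ outside $H^*$ has a bad end.
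\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dense}]
Fix $\lambda'\in(\lambda,\lambda'')$ and constants $k,\zeta>0$. Take $K$ from Lemma \ref{l:trap}, and form the blobs and $H^*$. Let $D_B$ be the event that the component of $B$ in $H^*$ is small. This is a decreasing event in $G(\lambda')$.

Let $S$ be a tight cell, and let $\cS$ be the family of blobs that approximates it in Lemma \ref{l:blobs}(c). We claim that $D_B$ holds for each $B\in\cS$. Each component making up a set $X_B$ is contained in a seed, and hence in a single cell. As it has at least $\delta d$ vertices, it lies in $S$ if $B\in\cS$ and avoids $S$ otherwise. Now consider a path of $H^*$ that starts at a blob of $\cS$ and has only ordinary interior vertices. It corresponds to a path of $G(\lambda')$ starting in a seed inside $S$, so it stays inside $S$. Hence the component of $B$ in $H^*$ contains only blobs of $\cS$ and ordinary vertices of $S$. There are $O(d^{0.1})$ of the latter, which proves the claim.

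There are $O(n/d)$ cells. So by Lemma \ref{l:trap}, \whp\ all but $\zeta n+o(n)$ of the vertices that lie in seeds but not in $Y_k(\lambda'')$ belong to a blob $B$ for which $D_B$ holds. Each vertex lies in a seed with probability at least $y$. By Harris's inequality, a vertex of $B$ lies in a seed while $D_B$ fails with probability at least $y(1-\PP[D_B])$. Therefore
\[
\EE|Z\cap Y_k(\lambda'')|\ge y|Z|-y\sum_B|Z\cap B|\,\PP[D_B]-\zeta n-o(n).
\]
If $D_B$ holds, then either the component of $B$ in $H$ is small, or its component in $H^*$ meets an edge of $E(H)\setminus E(H^*)$. One such edge meets at most two components of $H^*$, and the blobs of a small component have at most $2K^2d$ vertices in total. By Lemmas \ref{l:explore} and \ref{l:couple},
\[
\sum_B|Z\cap B|\,\PP[D_B]\le(Q+o(1))|Z|+4K^2d\cdot o(n/d).
\]
Since $\zeta$ was arbitrary, the theorem follows.
\end{proof}

\section{Existence and uniqueness of a giant component}\label{s:giant}
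In this section we need only that $i(G)$ is bounded away from zero. We first merge the components of order much larger than $d$. The use of Menger's theorem to find many short paths goes back to \cite{AKS82,ABS04}. Here the paths live in the graph of cells, which has only $O(n)$ edges.

\begin{lemma}\label{l:merge}
Let $i(G)\ge i_0$, where $i_0>0$ is a constant, and let $1<\lambda_1<\lambda_2$ and $\eta>0$ be constants. There is a constant $k$ such that \whp\ all but at most $3\eta n$ vertices of $Y_k(\lambda_1)$ lie in one component of $G(\lambda_2)$.
\end{lemma}
\begin{proof}
Form the cells for the pair $(\lambda_1,\lambda_2)$, and condition on them, assuming the conclusion of Lemma \ref{l:cells}. Rounds of total strength $\tau/2$ remain available. We say that two cells are connected if their seeds are connected in $G(\lambda_2)$.

Let $k\ge\delta$. At most $n/(kd)$ cells meet $Y_k(\lambda_1)$. If the conclusion fails, then these cells can be divided into two families $\mathcal X$ and $\mathcal Y$, each covering at least $\eta n$ vertices, with no connection between them. We show that this happens for a fixed division with probability at most $e^{-c'n/d}$, where $c'>0$ does not depend on $k$. A union bound over the at most $2^{n/(kd)}$ divisions then finishes the proof, for large $k$.

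Contract each cell to a point, and delete loops and all edges meeting unanchored vertices. In this multigraph every cut between $\mathcal X$ and $\mathcal Y$ has at least $i_0\eta n-n/d$ edges. So there are $i_0\eta n/2$ edge-disjoint paths from $\mathcal X$ to $\mathcal Y$. The multigraph has at most $\Lambda n$ edges, so half of these paths have length at most $\ell_0=\lceil4\Lambda/(i_0\eta)\rceil$. Keep $2c_0n$ paths of a common length $\ell\le\ell_0$, where $c_0=i_0\eta/(8\ell_0)$, and number the cells along each path from $0$ to $\ell$.

Put $\chi=c_0\delta/\ell_0$. As long as some cell occurs in some position $j\ge1$ on at least one but fewer than $\chi d$ of the paths, delete those paths. There are at most $n/(\delta d)$ cells, so at least $c_0n$ paths survive. For a set $R$ of cells, let $w_j(R)$ be the number of surviving paths whose $j$-th cell is in $R$.

Run $\ell$ further rounds, each of strength $t=\tau/(2\ell_0)$. Put $R_0=\mathcal X$. Let $R_j$ be the set of $j$-th cells of those paths whose $(j-1)$-th cell is in $R_{j-1}$ and whose $j$-th edge is a link in round $j$. Every cell in $R_j$ is connected to $\mathcal X$. We have $w_0(R_0)\ge c_0n$.

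Suppose that $w_{j-1}(R_{j-1})\ge c_{j-1}n$, and let $0<c_j\le c_{j-1}/2$ be a small constant. If $w_j(R_j)<c_jn$, then $|R_j|\le c_jn/(\chi d)$. So there are at most $(e/x)^{xn/(\delta d)}$ candidates $R$ for such a set $R_j$, where $x=c_j\delta/\chi$. For each candidate, at least $c_{j-1}n/2$ paths have their $(j-1)$-th cell in $R_{j-1}$ and their $j$-th cell outside $R$. If $R_j=R$, none of their $j$-th edges is a link. By \eqref{e:link},
\[
\PP[w_j(R_j)<c_jn]\le(e/x)^{xn/(\delta d)}\exp\Big\{-\frac{t^3c_{j-1}n}{12d}\Big\}\le\exp\Big\{-\frac{t^3c_{j-1}n}{24d}\Big\},
\]
provided $c_j$ is small enough. By induction, $R_\ell\neq\varnothing$ with probability at least $1-e^{-c'n/d}$. Since $R_\ell\subseteq\mathcal Y$, we are done.
\end{proof}

The order of the giant is not determined by our assumptions, so its uniqueness needs a separate argument. We count the edges along which two components touch, as in the cluster repulsion inequalities of Pete \cite{Pete} and Hutchcroft \cite{Hut}.

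\begin{thm}\label{th:giant}
Suppose that $i(G)$ is bounded away from zero and that $G$ is $(\lambda_0,\rho)$-dense, where $\lambda_0>1$ and $\rho>0$. Then for every $\lambda>\lambda_0$, \whp\ $G(\lambda)$ satisfies $|L_1|\ge(\rho-o(1))n$ and $|L_2|=o(n)$.
\end{thm}
\begin{proof}
Fix $\lambda_0<\lambda_1<\lambda_2<\lambda$ and $\alpha\in(0,1)$. Put $\eta=\rho\alpha/10$, take $k$ from Lemma \ref{l:merge}, and write $Y=Y_k(\lambda_1)$.

Given $Z\subseteq V$, apply Lemma \ref{l:var} with $m=kd$. By the mean value theorem, there is $p\in[\lambda_0/d,\lambda_1/d]$ at which $\frac{\mathrm d}{\mathrm dp}\EE X\le nd/(\lambda_1-\lambda_0)$. There the variance is $O(nd)=o(n^2)$. By Chebyshev's inequality and monotonicity, \whp
\begin{equation}\label{e:Z}
|Z\cap Y|\ge\rho|Z|-o(n),
\end{equation}
uniformly in $Z$. With $Z=V$, Lemma \ref{l:merge} gives $|L_1|\ge(\rho-3\eta-o(1))n$ \whp.

Call a component of $G(\lambda_2)$ \emph{main} if it contains more than $3\eta n$ vertices of $Y$. \textbf{Whp} there is exactly one main component, which we denote by $W$. By \eqref{e:Z} and Lemma \ref{l:merge},
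\begin{equation}\label{e:avoid}
\max_{|Z|\ge\alpha n}\PP[\text{some main component avoids }Z]=o(1).
\end{equation}
Fix a vertex $v$, and let $\cC$ be its component in $G(\lambda)$. Let $\mathcal A$ be the event that $W$ is well defined, $|\cC|\ge\alpha n$, and $\cC\cap W=\varnothing$. We bound $\PP[\mathcal A]$ according to the number $N$ of edges of $G$ between $\cC$ and $W$. Let $T$ be a large constant.

For the case $N\ge Td$, expose $G(\lambda_1)$, $G(\lambda_2)$, and the edges of $G(\lambda)$ with no end in $W$. This determines the component $\cC'$ of $v$ in $G(\lambda)-W$. On $\mathcal A$ we have $\cC'=\cC$, and no edge between $\cC'$ and $W$ lies in $G(\lambda)$. These edges are present independently, each with conditional probability at least $(\lambda-\lambda_2)/d$. So $\PP[\mathcal A,\,N\ge Td]\le e^{-(\lambda-\lambda_2)T}$.

For the case $N<Td$, condition on $\cC=Z$, where $|Z|\ge\alpha n$. This event depends only on the labels of the edges meeting $Z$. Resample these labels; the new labelling has the original, unconditioned, distribution. If $\mathcal A$ held with $N<Td$, then with probability at least $(1-\lambda_2/d)^{Td}\ge e^{-2\lambda T}$ no edge between $Z$ and $W$ lies in the new $G(\lambda_2)$. In that case $W$ is a main component for the new labelling, and it avoids $Z$. By \eqref{e:avoid}, $\PP[\mathcal A,\,N<Td]\le e^{2\lambda T}\cdot o(1)$.

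As $T$ is arbitrary, $\PP[\mathcal A]=o(1)$ uniformly in $v$. By Markov's inequality, \whp\ every component of $G(\lambda)$ of order at least $\alpha n$ contains $W$. So $|L_2|<\alpha n$ \whp. Since $\alpha$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main}, \ref{th:error}, and \ref{th:local}(a)]
In each case \eqref{e:E} holds, and the upper bound on $|L_1|$ was noted after \eqref{e:upper}. Put $\lambda=1+\epsilon$. A pair that is admissible for $(\lambda,C)$ stays admissible when $\lambda$ is decreased slightly, and $y$ and $Q$ are continuous in $\lambda$. So Theorems \ref{th:dense} and \ref{th:giant} show that, for every admissible pair, \whp
\[
|L_1|\ge(1-Q-o(1))yn\qquad\text{and}\qquad|L_2|=o(n).
\]
It remains to choose $(a,b)$.

For Theorem \ref{th:main}, let $\gamma$ be the unique positive solution of
\[
re^{\gamma/2}+(1-r)e^{\gamma-y/2}=1 .
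\]
Equivalently, $r(e^{\gamma/2}-1)=(1-r)(1-e^{\gamma-y/2})$. Since $y=2\epsilon+O(\epsilon^2)$ and $1-r=\epsilon+O(\epsilon^2)$, this gives first $\gamma=O(\epsilon^2)$ and then $\gamma=2\epsilon^2+O(\epsilon^3)$. For $0<\theta<y(\gamma C-1)$, put $a=e^{\gamma\theta/2}$ and $b=1-\theta$. Then $ba^{2C}=(1-\theta)e^{\gamma C\theta}>1$. Also $s+yb=1-y\theta$, so
\[
ar+a^2(1-r)\sqrt{s+yb}\le re^{\gamma\theta/2}+(1-r)e^{(\gamma-y/2)\theta}<1,
\]
because the middle expression is strictly convex in $\theta$ and equals $1$ at $\theta=0$ and $\theta=1$. Thus $(a,b)$ is admissible and $Q\le a^{-2C}<1-\theta$. Let $\theta$ increase to $y(\gamma C-1)$.

For Theorem \ref{th:error}, note that at $a=q^{-1/2}$ and $b=0$,
\[
ar+a^2(1-r)\sqrt{s+yb}=\frac{\sqrt q+1-r}{2-r}<1 .
\]
So we can fix $a>q^{-1/2}$ and $b>0$, depending only on $\epsilon$, that satisfy the first inequality in \eqref{e:adm}. The second holds for large $C$. Then $Q\le q^{2C}\big(1+b^{-1}(a^2q)^{-2C}\big)$, and $a^2q>1$.
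\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}(b)]
Put $\lambda=1+\epsilon$. Suppose that the condition holds, and let $1<\lambda'<\lambda''<\lambda$. Every cell contains a seed, so by \eqref{e:gap} every $K$-tight cell has at least $d/2$ vertices. Hence the $K$-tight cells cover $o(n)$ vertices, for each constant $K$. By Lemma \ref{l:trap}, $G$ is $(\lambda'',y_{\lambda'})$-dense. Apply Theorem \ref{th:giant} and let $\lambda'$ increase to $\lambda$.

Conversely, suppose that for some constants $K,c>0$, along a subsequence, there are $cn/d$ disjoint $K$-tight sets of order at least $d/2$. Let $S$ be one of them, let $v\in S\cap Y_K(\lambda)$, and let $T$ be a large constant. Some edge leaving $S$ must be open. Moreover, the component of $v$ in $G_p[S]$ either has more than $T$ vertices or contains an end of such an edge. With probability at least $e^{-2\lambda K}$, no edge leaving $S$ is open, and this event is independent of $G_p[S]$. So by \eqref{e:upper},
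\[
\EE|S\cap Y_K(\lambda)|\le\big(1-e^{-2\lambda K}\big)\big(y+o_T(1)+o(1)\big)|S|+\lambda KT .
\]
Applying \eqref{e:upper} to the remaining vertices gives $\EE|L_1|\le\big(y-\frac c2ye^{-2\lambda K}+o_T(1)+o(1)\big)n$. For large $T$, this rules out $|L_1|=(1+o(1))yn$ \whp.
\end{proof}

\section{Tightness of Theorems \ref{th:main} and \ref{th:error}}\label{s:tight}
The constructions in \cite{DEKK} are also built from near-cliques. The new feature here is the way in which the near-cliques are joined.

\paragraph{Construction.} Fix an integer $m\ge1$ and let $4m$ divide $d$. A \emph{gadget} is formed from a copy of $K_{d+1}$ and $m$ new vertices, called \emph{connectors}. Delete from the clique $m$ edge-disjoint matchings, each with $d/4$ edges, and join the $j$-th connector to the $d/2$ vertices of the $j$-th matching. Take $d/m$ disjoint gadgets, which have $d$ connectors in total. Finally, add $d/2$ vertices, called \emph{hubs}, and join every hub to every connector. The resulting graph $G$ is $d$-regular, and $n=(1+o(1))d^2/m$.

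\begin{claim}\label{c:iso}
We have $i(G)\ge m/2-o(1)$.
\end{claim}
\begin{proof}
From each vertex we send one unit of flow, divided equally among the hubs as destinations. A connector sends its flow directly, and a hub sends it through a uniformly random connector. A clique vertex $v$ chooses a uniformly random connector $u$ of its gadget and a uniformly random neighbour $x$ of $u$ in the clique. Its flow goes to $x$ through a uniformly random common neighbour of $v$ and $x$ in the clique (if $v\ne x$), then to $u$, and then to the hubs.

Two vertices of a clique have $d-O(1)$ common neighbours in it, so an edge inside a clique carries $O(1/d)$ units. Every other edge carries $2/m+O(1/d)$ units. Let $|U|\le n/2$, and let $\alpha$ be the proportion of the hubs that lie in $U$. Then at least
\[
(1-\alpha)|U|+\alpha(n-|U|)\ge|U|
\]
units cross the boundary of $U$, in one direction or the other. So $\partial(U)\ge(m/2-o(1))|U|$.
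\end{proof}

Put $\lambda=1+\epsilon$ and $r=\sqrt{1-y}=e^{-\lambda y/2}$. Consider the following branching process.
\begin{itemize}
\item The root is a clique with Bin$(m,1-r)$ connectors as children. Every other clique has Bin$(m-1,1-r)$ connectors as children.
\item A connector has Po$(\lambda/2)$ hubs as children. If its parent is a hub, it also has a clique as a child with probability $1-r$.
\item A hub has Po$(\lambda)$ connectors as children.
\end{itemize}
Let $\theta$ be the survival probability of this process.

\begin{claim}\label{c:bp}
We have $\EE|L_1|\le(y\theta+o(1))n$.
\end{claim}
\begin{proof}
Restore the deleted matchings, which can only enlarge the components. By \cite{ER60}, with probability $1-o(1)$ a given percolated clique has one component $X$ of order $(y+o(1))d$, and all its other components have order $O(\log d)$. Given their sizes, the components form a uniformly random partition of the clique. The expected number of open edges from the connectors to the clique is bounded. So, up to an error $o(1)$ in total variation, the following description is valid: a given clique vertex $v$ lies in $X$ with probability $y$; each connector is joined to $X$ with probability $1-e^{-\lambda y/2}=1-r$; these events are independent; and there are no other connections within the gadget among $v$ and the connectors.

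Explore the component of $v$, treating each set $X$ as a single individual. An open edge between a hub and a connector leads to a hub or a gadget chosen almost uniformly among $\Theta(d)$ possibilities. So in any bounded number of steps, \whp\ no hub or gadget is reached twice, and the exploration can be coupled with the branching process above. If this process dies out within a bounded number of steps, the component has order $O(d)$. Hence $\PP[|\cC(v)|>d^{3/2}]\le y\theta+o(1)$. The claim follows, since $d^{3/2}=o(n)$ and only $o(n)$ vertices lie outside the cliques.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:construction}]
Let $z$ be the survival probability starting from a hub, and let $x$ be that starting from a connector whose parent is a hub. Put $t=1-e^{-\lambda z/2}$. A non-root clique survives with probability at most $\theta$, so
\begin{equation}\label{e:fixed}
\theta=1-\big(1-(1-r)t\big)^m,\qquad z=1-e^{-\lambda x},\qquad 1-x\ge(1-t)\big(1-(1-r)\theta\big).
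\end{equation}

For (b), take $m=2C$. We claim that $z\le y$. Otherwise $1-x\ge(1-t)r>e^{-\lambda z}>1-z$, and then $z=1-e^{-\lambda x}<1-e^{-\lambda z}<z$, which is absurd. So $t\le1-r$ and $\theta\le1-q^{m}$. Now apply Claims \ref{c:iso} and \ref{c:bp}.

For (a), take $m=\lfloor2C\rfloor+1$, so that $i(G)\ge C$ for large $d$. By \eqref{e:fixed},
\[
t\le\frac{\lambda^2x}{2}\le\frac{\lambda^2}{2}\big(t+(1-r)\theta\big).
\]
For $\lambda<\sqrt2$ this gives $(1-r)t\le\psi\theta$, where
\[
\psi=\frac{\lambda^2(1-r)^2}{2-\lambda^2}=\epsilon^2+O(\epsilon^3).
\]
Therefore $1-\theta\ge(1-\psi\theta)^m\ge e^{-\mu\theta}$ with $\mu=m\psi/(1-\psi)$, which implies $\theta\le y(\mu-1)$. Put $\gamma'=(2+\epsilon)\psi/(1-\psi)$. If $C\ge1/\epsilon$, then $m\le(2+\epsilon)C$ and $\mu\le\gamma'C$. If $C<1/\epsilon$, then $\mu<1$ for small $\epsilon$, and $\theta=0$. In both cases $\theta\le y(\gamma'C-1)$, and Claim \ref{c:bp} completes the proof.
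\end{proof}

\section{Discussion and avenues for future research}\label{s:disc}
Our bounds on the worst-case order of the giant agree asymptotically in two regimes: as $\epsilon\to0$, up to a factor $1+O(\epsilon)$ in $C$, and as $C\to\infty$ with $\epsilon$ fixed. We have not determined the threshold exactly for a fixed $\epsilon$. For large $\epsilon$ the gap is wide: our upper bound $1/\gamma$ tends to $2$, while the lower bound from \cite{DEKK} is of order $1/\epsilon$.

\begin{question}
What is the exact value of $C^*(\epsilon)$?
\end{question}

The construction in Section \ref{s:tight} needs $n$ to be of order $d^2$, since each hub has $d$ distinct connectors as neighbours. Theorem \ref{th:main} holds for all $n=\omega(d)$, but we do not know whether its constant can be improved when $n=o(d^2)$.

Finally, one can ask for a bound on the second-largest component in terms of both $n$ and $d$. By \cite[Theorem 2]{DK}, it can have order $\Omega(d\log(n/d))$ even when $i(G)$ is a large constant.

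\begin{question}
Under the assumptions of Theorem \ref{th:main}, is $|L_2|=O(d\log(n/d))$ \whp?
\end{question}

\end{document}
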